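\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\let\eps\varepsilon
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title{The P\'osa--Seymour theorem in sparse pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimum degree conditions for subgraphs of pseudorandom graphs. Let $\Gamma$ be an $(n,d,\lambda)$-graph with
\[
\lambda\ll d^k/n^{k-1},
\]
which is the usual condition for a single copy of $K_{k+1}$. We prove that every spanning subgraph of $\Gamma$ with minimum degree at least $(\frac{k}{k+1}+\eps)d$ contains the $k$th power of a cycle through all but $o(n)$ vertices. The condition on $\lambda$ is optimal for $k=2$ and $k=3$, and the result is new even for almost perfect triangle tilings. The theorem extends to jumbled graphs. For $k=2$, a construction shows that our bound on the number of missed vertices is also optimal in that setting.
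\end{abstract}
\maketitle

\section{Introduction and main result}

The \emph{$k$th power} of a cycle is obtained by joining all pairs of vertices at distance at most $k$ on the cycle. Confirming conjectures of P\'osa and Seymour for large $n$, Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS} showed that an $n$-vertex graph $G$ contains the $k$th power of a Hamilton cycle whenever
\begin{equation}\label{eq:dense}
\delta(G)\ge\frac{k}{k+1}\,n.
\end{equation}
Such a cycle contains $\lfloor n/(k+1)\rfloor$ disjoint copies of $K_{k+1}$. Hence this strengthens the tiling theorems of Corr\'adi--Hajnal and Hajnal--Szemer\'edi.

Following Sudakov and Vu~\cite{SV}, one asks for versions of~\eqref{eq:dense} in which $G$ is a subgraph of a sparse host graph $\Gamma$ and keeps a given proportion of the edges at every vertex. One has to allow a few uncovered vertices, since it is cheap to destroy all triangles through a vertex~\cite{HLS}. For random hosts such results were obtained in~\cite{BLS,NoS,SST}.

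We are interested in pseudorandom hosts. An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph of order $n$ whose eigenvalues other than the largest are at most $\lambda$ in absolute value. Write $p=d/n$. The condition $\lambda\ll p^kn$ forces a copy of $K_{k+1}$. It also suffices for Tur\'an's theorem, by Sudakov, Szab\'o, and Vu~\cite{SSV}, and for a $K_{k+1}$-factor in $\Gamma$ itself, by Morris~\cite{Mor}.

Analogues of~\eqref{eq:dense} were known only under stronger assumptions. The counting lemma of Conlon, Fox, and Zhao~\cite{CFZ} yields almost perfect $K_{k+1}$-tilings for $\lambda\ll p^{k+1}n$. The sparse bandwidth theorem of Allen, B\"ottcher, Ehrenm\"uller, and Taraz~\cite{ABET} applies to $k$th powers for $\lambda\ll p^{3k+1/2}n$. Even for $G=\Gamma$, Allen, B\"ottcher, H\`an, Kohayakawa, and Person~\cite{ABHKP} need $\lambda\ll p^{k+1/2}n$ for an almost spanning $k$th power of a path. For a spanning cycle they need the exponent $5/2$ if $k=2$ and $3k/2$ if $k\ge3$. We show that the condition for one clique is enough.

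\begin{theorem}\label{thm:ndl}
Let $k\ge2$ and $\eps>0$, and let $\Gamma$ be an $(n,d,\lambda)$-graph with $\lambda\ll d^k/n^{k-1}$. Every spanning subgraph $G\subseteq\Gamma$ with $\delta(G)\ge(\frac k{k+1}+\eps)d$ contains the $k$th power of a cycle on $(1-o(1))n$ vertices.
\end{theorem}

Deleting the edges inside a random set of $(\frac1{k+1}+\eps)n$ vertices shows that the constant $\frac k{k+1}$ cannot be lowered. For $k=2$ and $k=3$ the condition on $\lambda$ cannot be relaxed either. Indeed, Alon~\cite{Alon} and Han, Ihringer, and Van Maldeghem~\cite{HIV}, respectively, constructed $K_{k+1}$-free graphs with $\lambda=O(p^kn)$. For $k\ge4$ we make no claim of optimality.

\subsection{The main result}
For vertex sets $X,Y$ of $\Gamma$, let $e(X,Y)$ count the pairs $(x,y)\in X\times Y$ that form an edge.

\begin{definition}
A graph $\Gamma$ is \emph{$(p,\beta)$-jumbled}, where $0<p\le1$, if
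$\bigl|e(X,Y)-p|X||Y|\bigr|\le\beta\sqrt{|X||Y|}$ for all $X,Y\subseteq V(\Gamma)$.
\end{definition}

An $(n,d,\lambda)$-graph is $(d/n,\lambda)$-jumbled, so Theorem~\ref{thm:ndl} is contained in the next statement.

\begin{theorem}\label{thm:main}
For all $k\ge2$ and $\eps>0$ there are $\gamma_0>0$, $C$, and $n_0$ with the following property. Let $\Gamma$ be a $(p,\beta)$-jumbled graph on $n\ge n_0$ vertices with $\beta\le\gamma_0p^kn$, and let $G$ be a spanning subgraph with $\delta(G)\ge(\frac k{k+1}+\eps)pn$. Then $G$ contains the $k$th power of a cycle that misses at most
\begin{equation}\label{eq:left}
C\frac{\beta^2}{p^{2k}n}
\end{equation}
vertices. If the common automorphisms of $G$ and $\Gamma$ act transitively on the vertices, then $G$ contains the $k$th power of a Hamilton cycle.
\end{theorem}

In its narrower range, the theorem of~\cite{ABET} misses $O(\beta^2/(p^6n))$ vertices, which improves on~\eqref{eq:left} for $k\ge4$. For $k=2$ and $\eps\le1/20$, the following examples show that~\eqref{eq:left} is attained with $\beta$ anywhere between the orders $p^{5/2}n$ and $p^2n$.

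\begin{proposition}\label{prop:ex}
Let $q\equiv1\pmod3$ be a large prime and let $1\le t\le q/10$ be an integer. There is a $(p,\beta)$-jumbled graph with $n=\Theta(q^4)$, $p=\Theta(1/q)$, and $\beta=\Theta(\sqrt{t/q}\,p^2n)$ that has a spanning subgraph of minimum degree at least $0.72pn$ in which $\Omega(\beta^2/(p^4n))$ vertices lie in no triangle.
\end{proposition}

We avoid the regularity method and use instead the idea by which Aigner-Horev, H\`an, and Schacht~\cite{AHS} found odd cycles in subgraphs of jumbled graphs. They count cycles whose last edge only has to belong to the host, by applying jumbledness to the level sets of path counts. A pigeonhole argument then shows that some of these closing edges lie in $G$. We apply both steps to the edge that closes two overlapping cliques to a larger clique. The first step shows that small sets of cliques expand, and the second does so for large sets.

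\section{Proof of Theorem~\ref{thm:main}}

Theorem~\ref{thm:main} follows from two lemmas on $(k+1)$-uniform hypergraphs $H$. A \emph{face} of $H$ is a subset of an edge. Let $\Omega_j$ be the set of ordered faces of size $j$, written as words. For an ordered face $F$, let $\deg(F)$ count the members of $\Omega_{k+1}$ that begin with $F$. This number does not depend on the order of $F$. Setting $\pi(F)=\deg(F)/|\Omega_{k+1}|$ defines a probability distribution on each $\Omega_j$.

A vertex sequence is a \emph{tight walk} if any $k+1$ consecutive entries form an edge. Tight paths and tight cycles are defined accordingly. The members of $\Omega_k$ are called \emph{states}. The \emph{random walk} moves from a state $xF$ to a state $Fy$ chosen uniformly subject to $xFy\in\Omega_{k+1}$. Its stationary distribution is $\pi$, and its time reversal follows the same rule from right to left. Let $Q$ be the transition operator for $k$ steps, $Q^*$ its adjoint in $L^2(\pi)$, and $\Pi$ the projection onto the constants.

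\begin{definition}\label{def:good}
A sequence of such hypergraphs $H$ with $n=|V(H)|\to\infty$ is \emph{good} if the following hold.
\begin{enumerate}
\item[(a)] $\pi(v)=\Theta(1/n)$ for all vertices $v$, and $\deg(Fx)\le n^{-1/4}\deg(F)$ for all ordered faces $Fx$.
\item[(b)] $\|Q-\Pi\|\le1-\Omega(1)$.
\item[(c)] If $|U|=(1-o(1))n$ and every vertex of $U$ keeps at least half of its degree in $H[U]$, then the edges of $H[U]$ can be given weights $\Theta(1)$ so that all vertices of $U$ receive the same total weight.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:A}
For all $k\ge2$ and $\eps>0$ there is a $C$ with the following property. Consider a sequence of $(p,\beta)$-jumbled graphs $\Gamma$ of order $n\to\infty$ with $\gamma=\beta/(p^kn)\to0$, and spanning subgraphs $G$ with $\delta(G)\ge(\frac k{k+1}+\eps)pn$. Then, for large $n$, there are hypergraphs $H$ forming a good sequence such that the edges of $H$ are cliques of $G$, $|V(H)|\ge n-C\gamma^2n$, and $H$ is invariant under the common automorphisms of $G$ and $\Gamma$.
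\end{lemma}

\begin{lemma}\label{lem:B}
All sufficiently large members of a good sequence have a tight Hamilton cycle.
\end{lemma}

The lemmas are proved in Sections~\ref{sec:A} and~\ref{sec:B}, and Proposition~\ref{prop:ex} is proved in Section~\ref{sec:ex}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C$ from Lemma~\ref{lem:A}. If no $\gamma_0$ and $n_0$ work, then there is a sequence of counterexamples with $n\to\infty$ and $\gamma\to0$. The two lemmas give tight Hamilton cycles in the corresponding hypergraphs $H$. These are $k$th powers of cycles in $G$ and miss at most $C\gamma^2n=C\beta^2/(p^{2k}n)$ vertices. In the transitive case the non-empty invariant set $V(H)$ equals $V(G)$. This is a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{lem:A}}\label{sec:A}

We may assume $\eps<1/(k+1)$. Put
\[
\xi=\frac{\eps}{4(k+1)},\qquad\theta=\frac1{k+1}-\frac{3\eps}4,\qquad M_j=p^{\binom j2}n^j,
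\]
so that $M_{j+1}=p^jnM_j$. Constants implicit in $O(\cdot)$ depend only on $k$ and $\eps$, and $a\pm b$ denotes a number in $[a-b,a+b]$. Let $V=V(\Gamma)$. We write $N(F)$ and $N_G(F)$ for the common neighbourhoods of $F$ in $\Gamma$ and $G$, both equal to $V$ for $F=\emptyset$. Finally, $D_x=N(x)\setminus N_G(x)$.

We need three consequences of jumbledness. Decomposing $a,b\colon V\to[0,1]$ into level sets and using concavity gives
\begin{equation}\label{eq:weighted}
\sum_{(x,y):\,xy\in E(\Gamma)}a(x)b(y)\le p\sum a\sum b+\beta\Bigl(\sum a\sum b\Bigr)^{1/2}.
\end{equation}
Next, for $S\subseteq V$ and $r>0$,
\begin{equation}\label{eq:dev}
\bigl|\{y:|N(y)\cap S|\ne p|S|\pm r\}\bigr|\le2\beta^2|S|/r^2.
\end{equation}
Lastly, if $p\le1/2$, then jumbledness applied to a vertex and its neighbourhood gives $\beta^2\ge pn/8$, and hence $p^{2k-1}n\ge1$. So in all cases
\begin{equation}\label{eq:p}
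p^kn\ge n^{1/3}.
\end{equation}

\subsection{Typical cliques}
Let $Z\subseteq V$. A clique $F$ of $G$ with $|F|\le k+1$ is \emph{$Z$-typical} if
\begin{equation}\label{eq:typ}
|N(E)\cap S|=p|N(E-y)\cap S|\pm\xi p^{|E|}n
\end{equation}
whenever $y\in E\subseteq F$, $|E|\le k$, and $S\in\{V,Z\}\cup\{D_x:x\in E-y\}$. We say \emph{typical} for $V$-typical. Subsets of $Z$-typical cliques are $Z$-typical.

Let $F$ be $Z$-typical with $|F|=j\le k$. For $x\in F$ we have $|D_x|\le(\frac1{k+1}-\eps+\xi)pn$. Adding the vertices of $F$ one at a time, we obtain $|N(F)\cap Z|=p^j(|Z|\pm j\xi n)$ and
\begin{equation}\label{eq:upper}
|N(F)|\le2p^jn,\qquad|N(F)\cap D_x|\le(\theta-\xi)p^jn.
\end{equation}
Subtracting the missing edges at each vertex of $F$, as in~\cite{SSV}, gives
\begin{equation}\label{eq:ext}
|N_G(F)\cap Z|\ge p^j(|Z|-j\theta n).
\end{equation}
By~\eqref{eq:upper} there are $O(M_j)$ typical ordered $j$-cliques.

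\begin{claim}\label{cl:few}
Let $Z\subseteq V$ and $0\le j\le k$. There are $O(\gamma^2M_{j+1})$ ordered cliques $Fy$ of $G$ with $|F|=j$ such that $F$ is $Z$-typical and $Fy$ is not.
\end{claim}

\begin{proof}
We use induction on $j$. First count the cliques $Fy$ whose proper subsets are all $Z$-typical. Then $j\le k-1$, and~\eqref{eq:typ} fails for $E=Fy$ and one of its vertices. There are $O(M_j)$ choices for the other vertices and for $S$. By~\eqref{eq:dev}, the failing vertex has
\[
O\bigl(\beta^2/(p^{j+2}n)\bigr)=O(\gamma^2p^{2k-j-2}n)=O(\gamma^2p^jn)
\]
choices, as required.

Otherwise $F-x+y$ is not $Z$-typical for some $x\in F$. For a $Z$-typical ordered $(j-1)$-clique $E$, let $B_E$ consist of the $y\in N_G(E)$ for which $Ey$ is not $Z$-typical. By induction, $\sum_E|B_E|=O(\gamma^2M_j)$. The number of cliques in question is at most $j\sum_Ee(N(E),B_E)$. By jumbledness and Cauchy--Schwarz, this is
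\[
O\Bigl(p^jn\sum_E|B_E|+\beta\Bigl(M_j\sum_E|B_E|\Bigr)^{1/2}\Bigr)=O(\gamma^2M_{j+1}).\qedhere
\]
\end{proof}

\subsection{The hypergraph}
Take a typical ordered $j$-clique $F$ with $1\le j\le k$. Extend it by uniformly random common $G$-neighbours until it has $k+1$ vertices, and declare failure if it ceases to be typical. By~\eqref{eq:ext}, any given extension of size $i$ has probability at most $(k+1)^kM_j/M_i$. By Claim~\ref{cl:few}, the failure probabilities of all $F$ therefore sum to $O(\gamma^2M_j)$. So all but $O(\gamma^2M_j)$ of the $F$ have at least $cM_{k+1}/M_j$ ordered extensions to typical $(k+1)$-cliques, where $c=\frac12(k+1)^{-k}$.

Put $\alpha=c/(2k(k+1)!)$ and start with all typical $(k+1)$-cliques. Suppose that some $j$-set with $1\le j\le k$ has a positive number of ordered extensions to surviving cliques, but fewer than $\alpha M_{k+1}/M_j$. Then delete these cliques, and repeat. Let $H$ be the final family, and let $V(H)$ be the set of vertices it covers. This is the largest family of typical cliques admitting no deletion, so it has the required invariance.

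Let $aM_{k+1}$ be the number of deleted ordered cliques, and let $b_jM_j$ be the number of typical ordered $j$-cliques that are not faces of $H$. Then
\[
a\le(k+1)!\,\alpha\sum_{j=1}^kb_j\qquad\text{and}\qquad b_j\le O(\gamma^2)+a/c.
\]
By the choice of $\alpha$, all of these numbers are $O(\gamma^2)$. Together with Claim~\ref{cl:few} for $j=0$, this gives $|V(H)|\ge n-O(\gamma^2n)$. Moreover,
\begin{equation}\label{eq:deg}
\deg(F)=\Theta(M_{k+1}/M_j)\quad\text{for all }F\in\Omega_j,\qquad|\Omega_j|=\Theta(M_j).
\end{equation}
With~\eqref{eq:p} this proves~(a). We also record that, uniformly in $Z$,
\begin{equation}\label{eq:few}
\bigl|\{(F,y):F\in\Omega_j\text{ is $Z$-typical},\ y\in N_G(F),\ Fy\text{ is no $Z$-typical face}\}\bigr|=o(M_{j+1})
\end{equation}
for $0\le j\le k$.

\subsection{The spectral gap}
Let $K_0,\dots,K_k$ be consecutive states of the stationary random walk. We first pass the closing edges to the host, one at a time.

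\begin{claim}\label{cl:small}
All $f,g\colon\Omega_k\to[0,1]$ satisfy
$\E[f(K_0)g(K_k)]=O\bigl(\pi(f)\pi(g)+\gamma\sqrt{\pi(f)\pi(g)}\bigr)$, where $\pi(f)$ denotes the mean of $f$ under $\pi$.
\end{claim}

\begin{proof}
On $\Omega_j$ use the inner product $\langle f,g\rangle=\sum fg/M_j$ and the norm $\|f\|_1=\sum|f|/M_j$. For $1\le j\le k$ and $F\in\Omega_{j-1}$ define
\[
(T_jf)(Fy)=\sum_{x:\,xFy\in\Omega_{j+1}}\frac{f(xF)}{p^jn},\qquad(A_jf)(F)=\sum_{x:\,xF\in\Omega_j}\frac{f(xF)}{p^{j-1}n},
\]
and $(B_jg)(Fy)=g(F)$. By~\eqref{eq:upper}, these operators and their adjoints increase the $1$-norm and the maximum norm by at most a constant factor.

Let $f,g\ge0$ be bounded. If $xFy$ is a face, then $xy$ is an edge of $\Gamma$. Apply~\eqref{eq:weighted} to this edge for every $F$, and sum using Cauchy--Schwarz. As $\beta\le\gamma p^jn$, we get
\[
\langle T_jf,g\rangle\le\langle B_jA_jf,g\rangle+O\bigl(\gamma\sqrt{\|f\|_1\|g\|_1}\bigr).
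\]
We may therefore replace the factors of $T_j^j$ one by one with $B_jA_j$, at a total cost of the same order. For $j\ge2$ we have $A_jB_j=T_{j-1}$, so that $(B_jA_j)^j=B_jT_{j-1}^{j-1}A_j$. Also $\langle B_1A_1f,g\rangle=\|f\|_1\|g\|_1$. Induction on $j$ yields
\[
\langle T_k^kf,g\rangle=O\bigl(\|f\|_1\|g\|_1+\gamma\sqrt{\|f\|_1\|g\|_1}\bigr).
\]
By~\eqref{eq:deg}, each tight walk on $2k$ vertices has probability $O(M_k^{-1}(p^kn)^{-k})$, and $\|f\|_1=O(\pi(f))$. The claim follows.
\end{proof}

The next claim is the pigeonhole step. Here \emph{almost all} members of $\Omega_j$ means all but $o(M_j)$.

\begin{claim}\label{cl:link}
Let $0\le j\le k-1$, and let $f,f'\colon\Omega_{j+1}\to\{0,1\}$ satisfy $f(xF)=f'(Fy)$ for almost all $xFy\in\Omega_{j+2}$. Then there is a function $g\colon\Omega_j\to\{0,1\}$ with $f(xF)=g(F)=f'(Fx)$ for almost all $xF\in\Omega_{j+1}$.
\end{claim}

\begin{proof}
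For $F\in\Omega_j$ let $L$ be the graph on $U=\{x:xF\in\Omega_{j+1}\}$ in which $xy$ is an edge if $xFy$ is a face. Put $m=p^jn$. By~\eqref{eq:ext}, \eqref{eq:few}, and Markov's inequality, almost all $F$ have the following properties.
\begin{itemize}
\item $|U|\ge(1-j\theta-o(1))m\ge2(\theta+\eps)m$.
\item Only $o(pm^2)$ edges of $G[U]$ are missing from $L$.
\item Only $o(pm^2)$ ordered edges $xy$ of $L$ have $f(xF)\ne f'(Fy)$.
\end{itemize}
Fix such an $F$. By~\eqref{eq:upper} applied to $xF$, every $x\in U$ meets at most $\theta pm$ edges of $\Gamma[U]$ that are not in $G$. Since $\beta=o(pm)$, all $X,Y\subseteq U$ with $|Y|\ge|U|/2$ satisfy
\begin{equation}\label{eq:pig}
e_L(X,Y)\ge p|X||Y|-\theta pm|X|-o(pm^2)\ge\eps pm|X|-o(pm^2).
\end{equation}
Let $g(F)$ be a majority value of $y\mapsto f'(Fy)$ on $U$, and let $Y$ be the set where it is taken. Let $X=\{x\in U:f(xF)\ne g(F)\}$. Then $e_L(X,Y)=o(pm^2)$, so $|X|=o(m)$. Applying~\eqref{eq:pig} to the pair $(U\setminus Y,U\setminus X)$ gives $|U\setminus Y|=o(m)$. Summing over $F$ completes the proof.
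\end{proof}

We now prove~(b). The chain $QQ^*$ is reversible, and its second eigenvalue is $\|Q-\Pi\|^2$. By Cheeger's inequality~\cite{SJ}, it suffices to show that
\[
\langle 1_A,QQ^*(1-1_A)\rangle_\pi=\Omega(\pi(A))\qquad\text{whenever }\pi(A)\le1/2.
\]
Put $h_i=\PP[K_0\in A\mid K_i]$. The left-hand side equals $\E[h_k(1-h_k)]=\pi(A)-\E[1_A(K_0)h_k]$. By Claim~\ref{cl:small} it is at least $\pi(A)/2$ if $\pi(A)$ is below a suitable positive constant.

Suppose then that, along a subsequence, $\pi(A)=\Omega(1)$ and $\E[h_k(1-h_k)]=o(1)$. The Markov property and concavity give $\E[h_i(1-h_i)]=o(1)$ for all $i\le k$. Rounding $h_i$ to $0$ or $1$ gives functions $f_0=1_A,f_1,\dots,f_k$ on $\Omega_k$ with $f_i(K_i)=1_A(K_0)$ with probability $1-o(1)$. Thus each consecutive pair satisfies the hypothesis of Claim~\ref{cl:link}.

The claim produces $k$ functions $g_0,\dots,g_{k-1}$ on $\Omega_{k-1}$. Consecutive ones again satisfy the hypothesis, because $g_i(xF)=f_{i+1}(xFy)=g_{i+1}(Fy)$ for almost all $xFy\in\Omega_k$. After $k$ rounds we reach a function on the single point $\Omega_0$. Tracing back with~\eqref{eq:upper}, we find that $1_A$ is constant on almost all states. This contradicts $\Omega(1)=\pi(A)\le1/2$.

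\subsection{The weights}
We first observe the following for fixed $\sigma>0$.
\begin{equation}\label{eq:greedy}
\text{If }|Z_j|\ge(j\theta+\sigma)n\text{ for }0\le j\le k,\text{ then }|\Omega_{k+1}\cap(Z_0\times\dots\times Z_k)|=\Omega(M_{k+1}).
\end{equation}
Indeed, choose $x_j$ uniformly from $N_G(x_0\dots x_{j-1})\cap Z_j$, as long as the current clique is a face and is $Z_i$-typical for all $i$. By~\eqref{eq:ext}, each outcome of length $j$ has probability at most $\sigma^{-j}/M_j$. By~\eqref{eq:few}, the process succeeds with probability $1-o(1)$.

We prove~(c) by duality, as is usual for fractional clique factors (compare~\cite{KSSz,LS}). Let $U$ be as in~(c), and put $m=|U|$ and $\ell=(k+1)\eps/4$. Given $y\colon U\to\mathbb R$, let
\[
\tau=\frac1{M_{k+1}}\sum_{e\in H[U]}\Bigl(\sum_{v\in e}y(v)\Bigr)_+,\qquad\nu=\frac1m\sum_{v\in U}y(v)_-,
\]
where the subscripts denote positive and negative parts.

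\begin{claim}\label{cl:dual}
We have $\frac1m\sum_vy(v)+\frac\ell2\nu\le O(\tau)$.
\end{claim}

\begin{proof}
For $s\in(0,1]$, let $Y(s)$ consist of $\lceil sm\rceil$ vertices with the largest values, and let $y^*(s)$ be the least value on $Y(s)$. Put $h=\frac1{k+1}-\frac\eps2$ and $R=2k/\ell$, and let $\sigma\le\ell$ be a sufficiently small constant. We estimate $\int_0^1y^*$ on three intervals.

Applying~\eqref{eq:greedy} to $Z_j=Y(\sigma+jh)$, with $\sigma/2$ in place of $\sigma$, gives $\sum_{j=0}^ky^*(\sigma+jh)\le O(\tau)$. Let $s_1=\sigma+(k+1)h\le1-\ell$. Since $y^*$ is non-increasing, it follows that $y^*(s_1)\le O(\tau)$ and
\[
\int_\sigma^{s_1}y^*\le O(\tau),\qquad\int_{s_1}^1y^*\le O(\tau)-\ell\nu.
\]

Now let $s\le\sigma$, $S=Y(s)$, and $S'=U\setminus Y(1-Rs)$. Then $|S'|\le R\sigma n$ and $|S'|\le R|S|$, so $e(S,S')\le(R\sigma+o(1))pn|S|$. At least $\alpha|S|M_{k+1}/(2n)$ ordered edges of $H[U]$ begin in $S$. By~\eqref{eq:deg}, only $O(e(S,S')M_{k+1}/M_2)$ of them have a later vertex in $S'$, and this is at most half if $\sigma$ is small. Hence $\Omega(sM_{k+1})$ edges have $y$-sum at least
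\[
\phi(s)=y^*(s)-k\,y^*(1-Rs)_-.
\]
So for each $u>0$, the number of edges with $y$-sum above $u$ is $\Omega(M_{k+1})$ times the measure of $\{s\le\sigma:\phi(s)>u\}$. Integrating over $u$ gives $\int_0^\sigma\phi\le O(\tau)$. Thus $\int_0^\sigma y^*\le O(\tau)+\ell\nu/2$. Adding the three estimates proves the claim.
\end{proof}

Let $b\colon U\to[1-\ell/2,1]$. By Claim~\ref{cl:dual}, $\frac1m\sum b(v)y(v)\le C'\tau$ for all $y$, where $C'=O(1)$. By the separation theorem, there are weights $w(e)\in[0,C']$ with $\frac m{M_{k+1}}\sum_{e\ni v}w(e)=b(v)$ for all $v\in U$. We take $b(v)=1-c'\frac m{M_{k+1}}|\{e\in H[U]:v\in e\}|$ for a small constant $c'>0$, which is admissible by~\eqref{eq:deg}. The weights $w+c'$ then satisfy~(c). This proves Lemma~\ref{lem:A}.\qed

\section{Proof of Lemma~\ref{lem:B}}\label{sec:B}

We use the absorption method~\cite{RRS} with a reservoir whose vertices can be skipped, as in~\cite{KO,ABHKP,NS}. All pieces are sampled from random walks; see~\cite{JKS,BJ} for related uses of random walks. We first define a gadget that connects two states and may or may not pass through a given vertex. We then show that many disjoint gadgets can be placed in a random set, and that almost all vertices can be covered by long paths. Throughout, $n=|V(H)|$ is large.

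\subsection{Gadgets}
Let $L=\lceil\log^2n\rceil$. By~(b) and $\pi(K)\ge n^{-k-1}$, every product of at least $L$ factors $Q$ or $Q^*$ has $(K,K')$-entry $(1\pm\frac13)\pi(K')$.

Fix a word of length $4L+1$ in $Q$ and $Q^*$. The \emph{bridge} from $K$ to $K'$ is the Markov chain that starts at $K$, follows this word, and is conditioned to end at $K'$. It has $4L$ inner states. The estimate above and time reversal give the following.
\begin{itemize}
\item[$(*)$] If $L$ consecutive inner states are ignored, then the joint law of the others is at most twice that of two independent unconditioned chains, run forwards from $K$ and backwards from $K'$.
\end{itemize}
By~(a), each new vertex of an unconditioned chain takes any given value with conditional probability at most $n^{-1/4}$.

Let $K,K'$ be states, let $v$ be a vertex, and put $t=2L$. Indices are taken modulo $t+1$. We sample a \emph{gadget} for $(K,v,K')$ in three stages.
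\begin{enumerate}
\item Choose states $A_0,B_0$ so that $A_0vB_0$ is the stationary walk on $2k+1$ vertices conditioned on its middle vertex being $v$.
\item Choose a bridge $B_0,A_1,B_1,\dots,A_t,B_t,A_0$ with the word $Q^*QQ^*\cdots Q^*$. Then $A_{i+1}B_i$ is a tight walk for all $i$, and so is $A_iB_i$ for $i\ne0$.
\item Choose bridges with the word $Q\cdots Q$ from $K$ to $A_2$, from $B_i$ to $A_{i+2}$ for $1\le i\le t$, and from $B_0$ to $K'$.
\end{enumerate}
Denoting the last bridges by arrows, we have the two tight walks
\begin{gather*}
K\to A_2B_2\to A_4B_4\to\dots\to A_tB_t\to A_1B_1\to\dots\to A_{t-1}B_{t-1}\to A_0vB_0\to K',\\
K\to A_2B_1\to A_3B_2\to\dots\to A_tB_{t-1}\to A_0B_t\to A_1B_0\to K'.
\end{gather*}
Both use every sampled position exactly once, and the first also uses $v$. The number of sampled positions is a fixed integer $s=O(\log^4n)$.

Consider $r\ge1$ positions of one bridge. Some quarter of the bridge contains at most $r/4$ of them. By~$(*)$, they take prescribed values with probability at most $2n^{-3r/16}\le n^{-r/6}$, given the earlier pieces. The same bound holds in the first stage. Similarly, two given positions coincide with probability at most $2n^{-1/4}$; if they lie in the same bridge, we ignore a quarter containing neither. We condition on all $s$ positions being distinct, which has probability at least $1/2$, and call the resulting set $S$. Then
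\begin{equation}\label{eq:spread}
\PP[T\subseteq S]\le n^{-|T|/7}\qquad\text{for all vertex sets }T.
\end{equation}

Applying~$(*)$ at most twice and allowing for the conditioning, the law of each position is at most $8$ times that of a position in an unconditioned chain. This chain begins at $K$, at $K'$, or with the first stage at $v$, and its word does not depend on $(K,v,K')$. It takes the value $u$ at that position with probability at most $n^{-1/4}$. When its starting point is averaged over $\pi$, this probability becomes $\pi(u)$. Summing over the positions gives
\[
\PP[u\in S]\le g_u(K)+h_u(v)+g_u(K'),
\]
where $0\le g_u,h_u\le8sn^{-1/4}$ and both functions have $\pi$-mean $O(s/n)$.

For an ordered face $F$ of size at most $k$, let $f_u(F)=\sum_{v\in F}(h_u(v)+1/n)$, with $g_u(F)$ added if $|F|=k$. Then
\begin{equation}\label{eq:f}
f_u\le n^{-1/5}\qquad\text{and}\qquad\sum_{F\in\Omega_j}\pi(F)f_u(F)\le\frac{\log^5n}n\quad(1\le j\le k).
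\end{equation}
The \emph{load} of a set of triples $(K,v,K')$ is $\max_u\sum\bigl(f_u(K)+f_u(v)+f_u(K')\bigr)$, the sum being over the triples.

\begin{claim}\label{cl:linking}
Let $\rho=\log^{-a}n$ for a fixed $a\ge1$, and put $\Lambda(\rho)=(\rho/\log^{12}n)^{14}$. Let $X$ contain each vertex independently with probability $\rho$. With probability $1-o(1)$, every set of triples of load at most $\Lambda(\rho)$ has pairwise disjoint gadgets inside $X$.
\end{claim}

\begin{proof}
Haxell's theorem~\cite{Hax} states that families of $s$-sets have pairwise disjoint representatives if, for all $m\ge1$, the union of any $m$ of the families cannot be covered by $(2s-1)(m-1)$ vertices. So fix $m$ triples of load at most $\Lambda=\Lambda(\rho)$ and a set $Z$ with $|Z|\le2sm$. Note that $m\le n$, since $f_u\ge1/n$. We bound the probability that $X\setminus Z$ contains no gadget for any of these triples.

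Let $\nu$ be the sum of the $m$ laws of $S$, restricted to sets avoiding $Z$. Its total mass is $\mu\ge m-|Z|\Lambda\ge m/2$. By~\eqref{eq:spread}, the sets containing a given $T\ne\emptyset$ have mass at most $\min\{\Lambda,n^{1-|T|/7}\}\le\Lambda^{|T|/14}$. Therefore
\[
\Delta=\sum_{S\cap S'\ne\emptyset}\nu(S)\nu(S')\rho^{-|S\cap S'|}\le\mu\bigl((1+\log^{-12}n)^s-1\bigr)\le\mu\log^{-7}n.
\]
Apply Janson's inequality~\cite[Theorem~2.14]{JLR}, with each $S$ repeated in proportion to its rational weight $\nu(S)$. The probability in question is at most $\exp(-\mu^2/2\Delta)\le\exp(-m\log^7n/4)$. There are at most $\exp(m\log^6n)$ choices for the triples and $Z$, so a union bound finishes the proof.
\end{proof}

\subsection{Covering by paths}
Put $\eta=n^{-1/600}$. The next claim rounds a fractional matching by the splitting method of Molloy and Reed~\cite{MR}; see also~\cite{EGJ}.

\begin{claim}\label{cl:round}
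Let $z$ be a fractional matching with entries at most $n^{-1/7}$ in a bipartite graph on at most $2n$ vertices. Consider at most $n^2$ functions $f$ from the edges to $[0,n^{-1/7}]$, each with $z(f)=\sum_ez_ef(e)\le\log^6n$. Then some matching $M$ satisfies $\sum_{e\in M}f(e)=z(f)\pm\eta$ for all of them.
\end{claim}

\begin{proof}
Let $\tau=n^{-1/500}$, $D=\tau^{-3}$, and $B=\lceil\tau^{-9}\rceil$. Label the vertices independently and uniformly from $[B]$. Let $E_b$ be the set of edges with both ends labelled $b$. With high probability, for all $f$, $b$, and $v$,
\[
B^2\sum_{e\in E_b}z_ef(e)=z(f)\pm\tau\qquad\text{and}\qquad B\sum_{v\in e\in E_b}z_e\le1+\tau.
\]
This follows from McDiarmid's inequality, conditioning on the label of $v$ in the second case. In both cases the squared differences sum to at most $2B^4n^{-1/7}\log^6n\le\tau^3$.

Keep each $e\in E_b$ independently with probability $BDz_e$. By Chernoff's inequality, we may assume that each resulting graph $G_b$ has maximum degree at most $\Delta=\lceil(1+2\tau)D\rceil$ and $f$-weight $(z(f)\pm2\tau)D/B$. By K\H onig's theorem, $G_b$ splits into $\Delta$ matchings. Choose one of them uniformly, independently for each $b$, and let $M$ be the union. The $f$-weight of $M$ has mean $z(f)\pm O(\tau\log^6n)$. It is a sum of $B$ independent terms, each at most $2D\log^6n/B$. By Hoeffding's inequality, with high probability it is within $\tau$ of its mean for all $f$.
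\end{proof}

\begin{claim}\label{cl:cover}
Let $N=\lceil\log^an\rceil$ for a fixed $a\ge7$. Suppose that $|U|=(1-o(1))n$ and that every face contained in $U$ keeps at least half of its degree in $H[U]$. Then $H[U]$ contains disjoint tight paths, each with between $k$ and $N$ vertices, such that for every $u$ the following hold. The set $W\subseteq U$ of uncovered vertices has $f_u$-weight at most $N^{-2}$. The first and last states of the paths have total $f_u$-weight at most $5\log^6n/N$.
\end{claim}

\begin{proof}
Choose an ordered edge of $H[U]$ with probability proportional to its weight from~(c), and let $\omega(F)$ be the probability that it begins with $F$. Then $\omega$ is symmetric, $\omega(v)=1/|U|$, and $\omega(F)=\Theta(\pi(F))$ for faces inside $U$. In particular, $P(F,x)=\omega(Fx)/\omega(F)\le n^{-1/5}$.

Partition $U$ into $V_1,\dots,V_N$ by independent uniform choices. With $j=\min\{i,k\}$, let $\Omega^i$ be the set of ordered faces in $V_{i-j+1}\times\dots\times V_i$. Define a measure on $\Omega^i$ by $m_i(F)=|U|N^{j-1}\omega(F)$. We may assume that, for all $i$, all $u$, and all faces $F\subseteq U$ of size at most $k$,
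\begin{equation}\label{eq:part}
\sum_{x\in V_i}P(F,x)=\frac{1\pm\eta}N\qquad\text{and}\qquad m_i(f_u)\le\frac{2\log^6n}N.
\end{equation}
The first estimate follows from Hoeffding's inequality. For the second, the mean is at most $\log^6n/N$ by~\eqref{eq:f}. Moving a vertex $x$ changes the sum by at most $c_x=nN^k\sum_{F\ni x}\omega(F)f_u(F)$. As $c_x=O(N^kn^{-1/5})$ and $\sum c_x=O(N^k\log^6n)$, McDiarmid's inequality applies.

For $F\in\Omega^i$ and $x\in V_{i+1}$ let $P_i(F,x)=NP(F,x)$. Let $F*x$ be $Fx$, with the first vertex dropped if $|F|=k$. For $f$ on $\Omega^{i+1}$ put $(P_if)(F)=\sum_xP_i(F,x)f(F*x)$. The first part of~\eqref{eq:part} and the symmetry of $\omega$ give, for $f\ge0$,
\begin{equation}\label{eq:stat}
P_i1=1\pm\eta,\qquad m_i(P_if)=(1\pm\eta)m_{i+1}(f),\qquad m_i(P_i(\cdot,x))=(1\pm\eta)^j.
\end{equation}
Let $\cG_N$ consist of the functions $f_u$ on $\Omega^N$. For $i<N$, let $\cG_i$ consist of the $f_u$ on $\Omega^i$, the $P_i(\cdot,x)$ with $x\in V_{i+1}$, and the $P_if$ with $f\in\cG_{i+1}$. Then $|\cG_i|\le2nN$, and each $f\in\cG_i$ satisfies $f\le n^{-1/7}$ and $m_i(f)\le2$.

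We grow the paths from the vertices of $V_1$, one class at a time. Let $\cK_i\subseteq\Omega^i$ be the set of ends of the paths that reach $V_i$. With $\zeta=\sqrt\eta$, we maintain
\begin{equation}\label{eq:inv}
\sum_{F\in\cK_i}f(F)=(1-\zeta)^{i-1}m_i(f)\pm3i\eta\qquad\text{for all }f\in\cG_i.
\end{equation}
This holds for $\cK_1=V_1$. Given $\cK_i$, put $z(F,x)=(1-\zeta)P_i(F,x)$ on $\cK_i\times V_{i+1}$. By~\eqref{eq:stat} and~\eqref{eq:inv}, all row and column sums of $z$ lie in $[1-2N\zeta,1]$. Apply Claim~\ref{cl:round} to the functions $f(F*x)$ with $f\in\cG_{i+1}$, and to the functions $f_u(F)$ and $f_u(x)$. Extend the paths along the resulting matching. By~\eqref{eq:stat}, the estimate~\eqref{eq:inv} holds for $i+1$. The unmatched members of $\cK_i$ and $V_{i+1}$ have $f_u$-weight $O(N\zeta\log^6n)$, and over all steps this sums to less than $N^{-2}$.

Finally, discard the paths that stopped with fewer than $k$ vertices. Since $f_u(F)\ge\sum_{v\in F}f_u(v)$, the bound on $W$ follows. The first states of the remaining paths form $\cK_k$, and their last states are unmatched or lie in $\cK_N$. So the second bound follows from~\eqref{eq:part} and~\eqref{eq:inv}.
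\end{proof}

\subsection{Proof of Lemma~\ref{lem:B}}
Let $\rho_1=1/\log n$ and $\rho_2=\Lambda(\rho_1)/\log^6n$. Place each vertex independently into $Y$ with probability $\rho_1$, into $X$ with probability $\rho_2$, and otherwise into neither. Also sample $\lceil3\rho_2n\rceil$ independent states from $\pi$. Let $Z$ be the union of $X$, $Y$, and these states. With high probability the following hold.
\begin{itemize}
\item Both $X$ and $Y$ satisfy Claim~\ref{cl:linking}, and $|X|<2\rho_2n-1$ and $|Z|=o(n)$.
\item At least $2\rho_2n$ sampled states are disjoint from $X\cup Y$ and from each other.
\item For every $u$, the vertices of $X$ and the sampled states have total $f_u$-weight $O(\rho_2\log^5n)$.
\item Every face $F$ of size at most $k$ satisfies $\sum_{x\in Z\setminus F}\deg(Fx)\le\deg(F)/(2k+2)$.
\end{itemize}
The second item follows from Markov's inequality. The last two follow from Chernoff's inequality, using~(a) and~\eqref{eq:f}.

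Write $X=\{v_1,\dots,v_m\}$, and let $J_0,\dots,J_m$ be sampled states as in the second item. The triples $(J_{i-1},v_i,J_i)$ have load at most $\Lambda(\rho_1)$, so they have disjoint gadgets in $Y$. Their concatenation is a tight path from $J_0$ to $J_m$ on a vertex set $A$ with $X\subseteq A\subseteq Z$. For every $X'\subseteq X$, there is also a tight path from $J_0$ to $J_m$ with vertex set $A\setminus X'$.

By the last item, Claim~\ref{cl:cover} applies to $U=V(H)\setminus A$. Choose $N$ with $\log^7n/N\le\Lambda(\rho_2)$. Since $f_u\ge1/n$, we have $|W|\le n/N^2$, which is less than the number of paths. Arrange these paths and the path on $A$ in a cyclic order. Each gap between a last state $K$ and the next first state $K'$ receives a triple $(K,v,K')$. We use every vertex of $W$ as $v$ in exactly one gap, and take $v\in K$ in all other gaps. The load of these triples is $O(\log^6n/N)\le\Lambda(\rho_2)$, so they have disjoint gadgets in $X$.

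Traverse each gadget through $v$ if $v\in W$, and without $v$ otherwise. Let $X'$ be the union of these gadgets, and replace the path on $A$ by the one on $A\setminus X'$. The result is a tight Hamilton cycle.\qed

\section{Proof of Proposition~\ref{prop:ex}}\label{sec:ex}

Let $U=\FF_q^4$ and $S=\{(x,y,z,w):xyz=w^3\ne0\}$. This is a cone over $(q-1)^2$ projective points. Its Fourier coefficient at $(a,b,c,d)\ne0$ is $qr-(q-1)^2$, where $r$ counts the solutions of
\[
ax+by+cz+d=0,\qquad xyz=1.
\]
If only one of $a,b,c,d$ is non-zero, then $r=0$. If $d$ and exactly one of $a,b,c$ are non-zero, then $r=q-1$. Otherwise we may assume $ac\ne0$, and $r$ counts the points of the cubic $xy(ax+by+d)=-c$. On a line contained in this curve all three factors would be constant, which is impossible. So the curve is absolutely irreducible, and $r=q+O(\sqrt q)$ by the Hasse--Weil bound.

In each of the four coordinate hyperplanes take the non-zero vectors of the cone over a smooth conic. The Fourier coefficients of such a set are $q^2-1$ on the corresponding axis and $O(q)$ elsewhere. These sets overlap in $O(q)$ vectors. Adding them to $S$ gives a symmetric set $S'$ of size $q^3+O(q^2)$ whose non-trivial Fourier coefficients are all $O(q^{3/2})$. Put $p=|S'|/q^4=1/q+O(q^{-2})$.

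Let $X$ consist of $t$ copies of each hyperplane
\[
ax+by+cz-3w=e,\qquad\text{where }abc=1,\ a/b\text{ is a cube},\ e\in\FF_q.
\]
Thus $|X|=tq(q-1)^2/3$. The graph $\Gamma$ on $U\cup X$ consists of the Cayley graph of $S'$ on $U$, the incidence graph between $U$ and $X$, and a binomial random graph of density $p$ on $X$.

The centred indicator vectors of non-parallel hyperplanes are orthogonal. Hence the incidence matrix differs from the constant matrix with entries $1/q$ by $\sqrt t\,q^{3/2}$ in operator norm. Replacing $1/q$ by $p$ costs $O(q^{-2}\sqrt{|U||X|})$, which is of the same order. The random graph contributes $O(\sqrt{p|X|})$ with high probability. So $\Gamma$ is $(p,\beta)$-jumbled for some $\beta=\Theta(\sqrt t\,q^{3/2})$, and $|X|=\Theta(\beta^2/(p^4n))$.

Suppose that two points of a hyperplane in $X$ have difference $(x,y,z,w)\in S$. We claim that $x/y$ is a cube. In the algebraic closure choose cube roots $r_1,r_2,r_3$ of $ax,by,cz$ with product $w$. Then $r_1^3+r_2^3+r_3^3=3r_1r_2r_3$. After multiplying the $r_i$ by cube roots of unity with product $1$, we may assume $r_1+r_2+r_3=0$. The ratio $s=r_1/r_2$ then satisfies
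\[
s^2+s=-\frac w{by}\qquad\text{and}\qquad s^3=\frac{ax}{by}.
\]
By the first equation, $s$ has degree at most $2$ over $\FF_q$. By the second and $q\equiv1\pmod3$, it has degree $1$ or $3$. So $s\in\FF_q$, and $x/y$ is a cube.

Let $U'\subseteq U$ be a random subset of density $3/4$. Obtain $G$ from $\Gamma$ by deleting
\begin{itemize}
\item all edges inside $X$ and between $X$ and $U\setminus U'$, and
\item all edges inside $U'$ whose difference lies in $S'\setminus S$ or has $x/y$ a cube.
\end{itemize}
No vertex of $X$ lies in a triangle of $G$. Exactly one third of the vectors in $S$ have $x/y$ a cube, so Chernoff's inequality gives $\delta(G)\ge(\frac34-o(1))q^3$. Since $pn\le(\frac{31}{30}+o(1))q^3$, this is at least $0.72pn$.\qed

\end{document}
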